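\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}
\title{Stability and Cavitation at the Center for Spherically Symmetric
Navier--Stokes Equations with Density-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a self-gravitating ball of viscous gas under a positive external pressure, with viscosities proportional to $\rho^\theta$. Zhang and Fang proved that its stationary state is stable under perturbations small in a weighted $H^1\times H^2$ norm, for a restricted range of viscosity ratios. We prove stability whenever the shear and bulk viscosities are positive, and we assume no differentiability of the data. The density perturbation has to be small only in $L^\infty$ and in a scale-invariant square integral of its oscillation at the center. For $\theta>0$ the second condition cannot be dropped: if the integral diverges, the central density obeys an explicit differential equation which drives it to zero. In dimensions two and three we also remove the smallness assumption, for smooth data and an open set of viscosity laws outside the Bresch--Desjardins relation.\\
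\textbf{Keywords:} compressible Navier--Stokes equations; free boundary; discontinuous data; cavitation; large data
\end{abstract}

\section{Introduction}

A viscous gas occupying a ball $|\xi|<R(t)$ of $\mathbb R^n$, $n\ge2$, is governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\operatorname{div}(\rho\vec u)=0,\\
\rho(\vec u_t+\vec u\cdot\nabla\vec u)+\nabla P
=\operatorname{div}(\mu(\nabla\vec u+\nabla\vec u^\top))+\nabla(\lambda\operatorname{div}\vec u)-\rho\vec f,
\end{cases}
\end{equation}
where $P=A\rho^\gamma$, $A>0$, $\gamma>1$, $\mu=c_1\rho^\theta$ and $\lambda=c_2\rho^\theta$. The boundary moves with the gas and carries the pressure $P_\Gamma=P_\infty+\Delta P(t)$, with $P_\infty>0$. We study symmetric flows, for which $\vec u=u\,\xi/r$ and $\vec f=f\,\xi/r$ with $r=|\xi|$, and
\[
f=Gxr^{1-n}+\Delta f(x,r,t),\qquad x=\int_0^r\rho\,y^{n-1}dy,\qquad G>0 .
\]
Take the mass $x\in(0,M)$ as coordinate and write
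\[
v=\frac1\rho,\qquad V=\int_0^xv\,dy=\frac{r^n}n,\qquad \bar g(x)=\frac1x\int_0^xg\,dy .
\]
The problem becomes
\begin{equation}\label{L}
\begin{cases}
v_t=(r^{n-1}u)_x,\\
u_t=r^{n-1}\big[(\lambda+2\mu)\rho(r^{n-1}u)_x-P\big]_x-2(n-1)r^{n-2}u\mu_x-f,\\
P-(\lambda+2\mu)\rho(r^{n-1}u)_x+2(n-1)\mu u/r=P_\Gamma\quad\text{at }x=M,\\
u|_{x=0}=0,\qquad (v,u)|_{t=0}=(v_0,u_0).
\end{cases}
\end{equation}
Our standing assumptions are the following.
\begin{description}
\item[(A1)] $\gamma>2-\frac2n$, or $\gamma=2-\frac2n$ and $Gn^{(2-n)/n}M^{2/n}<2A$.
\item[(A2)] $\theta\ge0$, $c_1>0$ and $2c_1+nc_2>0$.
\end{description}
Under (A1) there is a unique stationary solution $v_\infty=1/\rho_\infty$. Zhang and Fang \cite{ZF} proved that it is asymptotically stable. Their theorem needs smallness of one weighted derivative of $\rho_0-\rho_\infty$ and two of $u_0$. It also restricts $c_2/c_1$; for $n=3$ this ratio has to lie between $\frac23(13-8\sqrt3)$ and $\frac23(13+8\sqrt3)$.

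We recall the related work. The problem with a solid core is treated in \cite{ZD}. For constant viscosities, Hoff \cite{H92,H95} constructed global solutions whose density is merely bounded. For variable shear viscosity, Zodji \cite{Zo} treated piecewise H\"older densities in the plane.

For large smooth radial data, most results assume the Bresch--Desjardins (BD) relation $c_2=2(\theta-1)c_1$ of \cite{BD}; see \cite{HMZ,CZZ,LL}. In a fixed ball without gravity, Huang and Meng \cite{HM} obtain global existence and exponential decay for $1-\frac1n<\theta\le1$ and $(n-2)\gamma\le n(2\theta-1)$, $n=2,3$. Fan, Huang and Lei \cite{FHL} include gravity, with time-dependent bounds and with $\theta>5/6$ if $n=3$. K.~Li \cite{Li} removed the BD relation in a fixed disk and in the plane. A viscosity threshold in dimension three is studied in \cite{Sh}. We have seen only an excerpt of that preprint, and we claim no priority for three-dimensional flows without gravity. For small $\theta$, smooth solutions without gravity can implode \cite{MRRS,CLZ}.

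Fix any $\alpha\in(-n,2-n)$; the value used in \cite{ZF} is $\frac32-n$. We use the spaces with norms
\begin{gather*}
\|g\|_\Y^2=\int_0^Mx^{\alpha/n}g^2dx,\qquad
\|u\|_\W=\|x^{1-1/n}u_x\|_\Y+\|x^{-1/n}u\|_\Y,\\
\|g\|_\Z=|g(M)|+\|x^{1-1/n}g_x\|_\Y,\qquad
\|g\|_\X=\|g\|_{L^\infty}+\Big(\int_0^M|g-\bar g|^2\frac{dx}x\Big)^{1/2}.
\end{gather*}
If $\theta=0$ we put $\X=L^\infty$ instead. The size of the forcing is measured by
$f_1(t)=|\Delta P|+\|\Delta f\|_{L^\infty}+\|\partial_r\Delta f\|_{L^\infty}$.

\begin{defn}
A weak solution on $[0,T]$ is a pair with $v>0$, $v,1/v\in L^\infty$ and $u\in C([0,T];\Y)\cap L^2(0,T;\W)$ which takes the initial data and satisfies $v_t=(r^{n-1}u)_x$ and
\begin{multline}\label{weak}
\frac d{dt}\int_0^Mu\psi\,dx+\int_0^M\big[(\lambda+2\mu)\rho(r^{n-1}u)_x(r^{n-1}\psi)_x-2(n-1)\mu(r^{n-2}u\psi)_x\big]dx\\
=\int_0^M\big[(P-P_\Gamma)(r^{n-1}\psi)_x-f\psi\big]dx
\end{multline}
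for every Lipschitz $\psi(x)$ vanishing near $x=0$. It is global if this holds for every $T$.
\end{defn}

\begin{thm}\label{A}
Assume (A1)--(A2). There are $\eps_0,a_0,C>0$ with the following property. If $0\le a\le a_0$ and
\[
\eps:=\|v_0-v_\infty\|_\X+\|u_0\|_\Y+\|e^{at}f_1\|_{L^2(0,\infty)}\le\eps_0,
\]
then \eqref{L} has exactly one global weak solution with $v\in C([0,\infty);\X)$. It satisfies
\begin{equation}\label{A1}
\|v(t)-v_\infty\|_\X+\|u(t)\|_\Y\le C\eps e^{-at},
\end{equation}
and the left side tends to zero also when $a=0$. If moreover $te^{at}(|(\Delta P)'|+\|\partial_t\Delta f\|_{L^\infty})\in L^2(0,\infty)$, then for some $C'$
\begin{equation}\label{A2}
\|(r^{n-1}u)_x\|_{L^\infty}+\|u/r\|_{L^\infty}+\|u_t\|_\Y\le C't^{-1}e^{-at}.
\end{equation}
\end{thm}

One would like to replace $\X$ by $L^\infty$, as is possible for $\theta=0$. The next theorem shows that this is false for every $\theta>0$.

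\begin{thm}\label{B}
Assume (A1)--(A2), $\theta>0$ and $\Delta P=\Delta f=0$.

\textup{(i)} Let $(v,u)$ be a weak solution on $[0,T]$, of any size. Suppose that $v_0$ has a limit at $x=0$ and that $\int_0^M|v_0-\bar v_0|^2dx/x=\infty$. Then for every $t\le T$ the essential limit $\rho_c(t)=\lim_{x\to0}\rho(x,t)$ exists, and
\begin{equation}\label{law}
\rho_c'=-\frac{nA\gamma}{\theta(2c_1+nc_2)}\,\rho_c^{1+\gamma-\theta}.
\end{equation}
Hence $\rho_c(t)\to0$ for any global solution, and no global solution exists if $\theta>\gamma$.

\textup{(ii)} For every $\eps>0$, the hypotheses on $v_0$ in \textup{(i)} hold for some continuous $v_0$ with
\begin{equation}\label{log}
|v_0-v_\infty|\le\eps\,(1+\log(M/x))^{-1/2}.
\end{equation}

\textup{(iii)} There is $\eta_0>0$ with the following property. For every $\eps>0$ there is $v_0$ satisfying \eqref{log} and $v_0-v_\infty\in C_c^\infty(0,M)$ such that no weak solution on $[0,1]$ with data $(v_0,0)$ obeys $\|v-v_\infty\|_{L^\infty}\le\eta_0$.
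\end{thm}

For smooth data, smallness is unnecessary under a further condition.
\begin{description}
\item[(A3)] $n\in\{2,3\}$, $\theta\le1$, $c_2<2(\theta-1)c_1$ and $(n-2)\gamma<n(2\theta-1)$.
\end{description}

\begin{thm}\label{C}
Assume (A1)--(A3) and $\Delta P=\Delta f=0$. Let $0<\vartheta<1$, and let $\rho_0\in C^{1+\vartheta}$ and $\vec u_0\in C^{2+\vartheta}$ be any symmetric data on the closed ball, with $\rho_0>0$, which satisfy the boundary condition. Then there is a unique global symmetric classical solution. For some $a,C>0$ depending on the data, it satisfies $C^{-1}\le\rho\le C$ and
\[
\|v-v_\infty\|_\X+\|(r^{n-1}u)_x\|_{L^\infty}+\|u/r\|_{L^\infty}\le Ce^{-at},\qquad t\ge0 .
\]
\end{thm}

\begin{rem}
The data and forces of \cite[Theorem 1.1]{ZF} are covered by Theorem \ref{A}. So is every measurable $v_0$ with $|v_0-v_\infty|\le\eps(1+\log(M/x))^{-m}$, if $m>\frac12$ and $\eps$ is small. By Theorem \ref{B} the exponent $\frac12$ is sharp. The same examples show that $L^2(dx/x)$ cannot be replaced by $L^p(dx/x)$ with $p>2$.
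\end{rem}

\begin{rem}
Theorem \ref{A} holds, with the same proof, when $\X$ is replaced by $\Z$. This gives convergence of the density in the weighted $H^1$ norm of \cite{ZF} for all viscosities in (A2).
\end{rem}

\begin{rem}
We do not prove existence for the data in Theorem \ref{B}(i), and we do not treat the scale-invariant velocity weight $\alpha=2-n$. For large data we leave open the parameters outside (A3).
\end{rem}

All three proofs use the fact that the viscous force, multiplied by a suitable power of $r$, is an exact time derivative. This is the weighted effective velocity of \cite{Li}, which extends the BD structure. We integrate it against a scale-invariant weight. The outcome contains no derivative of $v$. It contains instead an integral over all scales which is quadratic in $v-\bar v$. This term is a perturbation in Theorem \ref{A}, and it dominates in Theorem \ref{B}. Square-Dini conditions play a similar role for elliptic equations \cite{MM}.

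In Theorem \ref{C}, the favorable sign in \eqref{w} was used in dimension two in \cite{Li}, and the joint comparison of the two velocities appears in \cite{Li,HM}. We add a density-dependent barrier, an estimate for the accumulated gravitational force, and a decay estimate for the energy which needs no uniform bound on $\rho$.

Section \ref{s2} concerns the stationary problem. Sections \ref{s3}--\ref{s5} prove Theorem \ref{A}, Section \ref{s6} proves Theorem \ref{B}, and Sections \ref{s7}--\ref{s8} prove Theorem \ref{C}. Integrals without limits are over the whole gas, and $\|\cdot\|_2$ is the norm of $L^2(0,M)$.

\section{The stationary problem}\label{s2}

Let $p(v)=Av^{-\gamma}$ and
\[
S[V]=\int\Big(\frac{Av^{1-\gamma}}{\gamma-1}+P_\infty v+Gx\int_1^ry^{1-n}dy\Big)dx,\qquad
P^V=P_\infty+\int_x^MGyr^{2-2n}dy .
\]
The first variation of $S$ in a direction $\Psi$ with $\Psi(0)=0$ is $\int(P^V-p(v))\Psi_xdx$. Stationary solutions are the solutions of $p(v)=P^V$. By \cite[Propositions 2.1 and 2.4]{ZF}, under (A1) exactly one of them is bounded above and below. The equation gives
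\begin{equation}\label{vinf}
|\partial_xv_\infty|+|\partial_x\bar v_\infty|\le Cx^{2/n-1}.
\end{equation}
The second variation at $V_\infty$ is
\[
J(W,\Psi)=\int\big(\gamma A\rho_\infty^{1+\gamma}W_x\Psi_x-(2n-2)Gxr_\infty^{2-3n}W\Psi\big)dx .
\]

\begin{prop}[{\cite[Proposition 2.3]{ZF}}]\label{J}
$J(W,W)\ge c\|W_x\|_2^2$ for $W\in H^1(0,M)$ with $W(0)=0$.
\end{prop}
\begin{proof}
Using the stationary equation, integrating by parts and using $\gamma\ge2-2/n$, we get
\[
J(W,W)\ge\frac{2n-2}n\Big[\int A\rho_\infty^{1+\gamma}\Big(W_x-\frac{v_\infty W}{V_\infty}\Big)^2dx+P_\infty\frac{W^2}{V_\infty}(M)\Big].
\]
The right side vanishes only for $W=0$. Since $W^2\le x\|W_x\|_2^2$, the gravitational part of $J$ is weakly continuous. Positivity therefore implies coercivity.
\end{proof}

\section{An integrated form of the momentum equation}\label{s3}

Let $\nu=2c_1+c_2>0$. Replace $(t,u)$ by $(\nu t,u/\nu)$, and divide the viscosities by $\nu$ and the pressures and forces by $\nu^2$. We may then assume $\nu=1$. Put
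\begin{gather*}
d=\frac{2(n-1)c_1}n\in(0,1),\qquad k=\theta d,\qquad b=\theta-k,\qquad s=nk-n+1,\\
\beta(v)=\frac{v^{-\theta}}\theta,\qquad \delta(v)=\frac{p'(v)}{\beta'(v)}=A\gamma v^{\theta-\gamma},\qquad \omega=v-\bar v=x\bar v_x .
\end{gather*}
For $F=\beta$ or $F=p$, define
\begin{gather*}
\G_F[v]=\bar v^kF(v)+\int_x^MF(v)(\bar v^k)_y\,dy,\qquad \phi=\int_x^M\bar v^kr^{1-n}u\,dy,\\
\R[v]=\bar v(M)^kP_\infty+\int_x^M\bar v^kGyr^{2-2n}dy-\G_p[v].
\end{gather*}
If $\theta=0$, take $\beta=-\log v$ and $\G_\beta=-\log v+d\log\bar v(M)$.

\begin{lem}\label{int}
Given the other conditions in the definition of a weak solution, \eqref{weak} is equivalent to
\begin{equation}\label{I}
\partial_t(\G_\beta[v]-\phi)=\R[v]+\bar v(M)^k\Delta P+\int_x^M\bar v^kr^{1-n}\Big(\Delta f-s\frac{u^2}r\Big)dy .
\end{equation}
\end{lem}
\begin{proof}
Away from $x=0$, the function $\bar v^kr^{1-n}$ and its reciprocal are Lipschitz in $x$, with time derivatives in $L^2_tL^\infty_x$. So it is equivalent to test with $\psi=r^{1-n}\Psi$ and $\Psi=\bar v^k\chi(x)$, where $\chi$ is Lipschitz and vanishes near $0$. We have $\psi_t=su\psi/r$ and $\Psi_t=kV_t\Psi/V$. For $\theta>0$ the viscous integrand is
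\[
v^{-1-\theta}v_t\Psi_x-d\,v^{-\theta}(V_t\Psi/V)_x=-(\beta(v)\Psi_x)_t .
\]
By Fubini's theorem, $\int F(v)\Psi_xdx=\int\G_F\chi'dx$ and $\int u\psi\,dx=\int\phi\chi'dx$. The other terms transform in the same way, and we obtain \eqref{I} tested with $\chi'$. For $\theta=0$ the second viscous term integrates to $-d\chi(M)\partial_t\log\bar v(M)$.
\end{proof}

Write $\mathcal Ig=\int_x^Mg\,dy/y$. By Hardy's inequalities, $g\mapsto\bar g$ is bounded on $L^2$ and on $\Y$ and has norm at most one on $L^2(dx/x)$, while $\mathcal I$ is bounded on $\Y$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Zh}
\int_0^x|g_y|\,dy\le Cx^{\eps_1}\|g\|_\Z,\qquad \eps_1=\frac{2-n-\alpha}{2n}>0 .
\end{equation}
Hence $\W\subset\Z\subset\X\subset L^\infty\subset\Y\subset L^2$.

Let $\hat F'(v)=v^kF'(v)$. Splitting $F(v)=F(\bar v)+(F(v)-F(\bar v))$, we find
\begin{equation}\label{dec}
\begin{gathered}
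\G_F=c_F+\hat F(\bar v)+\bar v^k(F(v)-F(\bar v))+\mathcal IQ_F,\\
Q_F=k\bar v^{k-1}(F(v)-F(\bar v))\,\omega,
\end{gathered}
\end{equation}
where $c_F$ is a smooth function of $\bar v(M)$.

\begin{lem}\label{smooth}
$\X$ is a Banach algebra, and $\G_\beta$ and $\R$ are smooth maps from a neighborhood of $v_\infty$ in $\X$ into $\X$. Moreover, $\G_\beta'[v]$ is bounded on $\Y$, and as an operator on $\Y$ it is a Lipschitz function of $v\in L^\infty$ near $v_\infty$.
\end{lem}
\begin{proof}
The case $\theta=0$ is clear, so let $\theta>0$. If $g_1,g_2$ are bounded and $x\partial_xg_1,g_2\in L^2(dx/x)$, then $g_1+g_2\in\X$, because $g_1-\bar g_1=\overline{x\partial_xg_1}$. Conversely, every $g\in\X$ has such a splitting, with $g_1=\bar g$. Products preserve the splitting, so $\X$ is an algebra.

In \eqref{dec}, both $x\partial_x\hat F(\bar v)$ and the third term equal $\omega$ times a smooth function of $(v,\bar v)$. Also, $Q_F$ equals $\omega^2$ times such a function, and $\mathcal I$ maps $L^\infty\cap L^1(dx/x)$ into $\X$. Thus $\G_F$ is smooth. The gravitational term in $\R$ is smooth from $L^\infty$ into $\Z$. The last assertion follows from $\G_\beta=\bar v^k\beta+\mathcal I(k\bar v^{k-1}\beta\omega)$ and Hardy's inequalities.
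\end{proof}

Since $\partial_x\G_F=\bar v^kF'(v)v_x$, the lemma also holds with $\Z$ in place of $\X$.

\section{\textit{A priori} estimates for the linearized problem}\label{s4}

Let $\G'$ and $\R'$ be the derivatives of $\G_\beta$ and $\R$ at $v_\infty$. For a pair $(\sigma,\phi)$ with $\phi(M)=0$, set
\[
W=\int_0^x\sigma\,dy,\qquad \tilde u=-\bar v_\infty^{-k}r_\infty^{n-1}\phi_x,\qquad \Phi=r_\infty^{n-1}\tilde u .
\]
We consider, on $(0,T)$ with $T\le\infty$, the system
\begin{equation}\label{lin}
\sigma_t=\Phi_x+N_0,\qquad \partial_t(\G'\sigma-\phi+N_1)=\R'\sigma+N_2 .
\end{equation}
All norms in time below carry the weight $e^{at}$. Define
\begin{align*}
\|(\sigma,\phi)\|_{\mathbb E}&=\|\sigma\|_{L^2\X\cap L^\infty\X}+\|\sigma_t\|_{L^2\Y}+\|\tilde u\|_{L^\infty\Y\cap L^2\W},\\
\|N\|_{\mathbb F}&=\|(N_0,\partial_tN_1,N_2)\|_{L^2\Y}+\|N_1\|_{L^2\X\cap L^\infty\X}+\|N_2\|_{L^1\X+L^2\X}.
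\end{align*}
In these spaces $\sigma,N_1$ are required to be continuous with values in $\X$, and $\tilde u$ with values in $\Y$. If $T=\infty$, they are also required to tend to zero.

\begin{prop}\label{P}
There are $a_0,C>0$, independent of $T$, such that for $0\le a\le a_0$ the system \eqref{lin} has a unique solution in $\mathbb E$ with given initial values, and
\[
\|(\sigma,\phi)\|_{\mathbb E}\le CB,\qquad B:=\|\sigma(0)\|_\X+\|\tilde u(0)\|_\Y+\|N\|_{\mathbb F}.
\]
\end{prop}
\begin{proof}
In this proof $v,V,r$ denote the stationary quantities. Let
\[
\mathfrak a(\Phi,\Psi)=\int\big[v^{-1-\theta}\Phi_x\Psi_x-d\,v^{-\theta}(\Phi\Psi/V)_x\big]dx .
\]
For $\Psi=\bar v^k\chi$, the computation in Lemma \ref{int} gives $\int(\G'\Phi_x)\chi'dx=-\mathfrak a(\Phi,\Psi)$. It also shows that $\int\R\chi'dx$ is the first variation of $S$ in the direction $\Psi$. This variation vanishes at the stationary state, so $\int(\R'\sigma)\chi'dx=J(W,\Psi)$. Given the first equation of \eqref{lin}, the second is therefore equivalent to
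\begin{equation}\label{var}
\int\tilde u_t\psi\,dx+\mathfrak a(\Phi,\Psi)+J(W,\Psi)=\int N_3(\bar v^{-k}\Psi)_xdx,\qquad \Psi=r^{n-1}\psi,
\end{equation}
where $N_3=\G'N_0+\partial_tN_1-N_2\in L^2\Y$. By density we may take any $\psi\in r^\alpha\W$.

\emph{Step 1: the weighted estimate.} Put $h=\tilde u/r$ and $m=n+\alpha\in(0,2)$. We have
\[
r^{m-1}(rh_r+nh)(rh_r+mh)=r^{m-1}\Big(r^2h_r^2+\frac{m|\alpha|}2h^2\Big)+\frac{n+m}2(r^mh^2)_r .
\]
It follows that
\[
\mathfrak a(\Phi,r^\alpha\Phi)=\int v^{-\theta}r^{m-1}\Big(r^2h_r^2+\frac{m|\alpha|}2h^2\Big)dr
+\Big(\frac{n+m}2-nd\Big)\int v^{-\theta}(r^mh^2)_r\,dr .
\]
Integrate the last term by parts. Since $|v_r|\le Cr$, it is bounded by $C\tilde u(M)^2+C\|\tilde u\|_\Y^2$. The trace inequality at $x=M$ now gives, for every viscosity ratio,
\begin{equation}\label{gard}
\mathfrak a(\Phi,r^\alpha\Phi)\ge c\|\tilde u\|_\W^2-C\|\tilde u\|_\Y^2 .
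\end{equation}
For given $\sigma\in L^2\Y$, Lions' theorem on variational parabolic problems \cite[Chapter 3]{LM} yields a unique solution $\tilde u\in C\Y\cap L^2\W$ of \eqref{var} on bounded intervals. The coupling with $\sigma=\sigma(0)+\int_0^t(\Phi_x+N_0)dt$ is a contraction on intervals of a fixed small length. So \eqref{lin} has a unique solution with $\sigma\in C\Y$. We estimate it for finite $T$, with constants independent of $T$. Testing with $r^\alpha\tilde u$ gives
\begin{equation}\label{e1}
\|\tilde u\|_{L^\infty\Y\cap L^2\W}+\|\sigma_t\|_{L^2\Y}+\|\sigma\|_{L^\infty\Y}\le CB+C\|(\sigma,\tilde u)\|_{L^2\Y}.
\end{equation}

\emph{Step 2: the estimate in $\X$.} Let $g_0=\bar v^k\beta'(v)$ and $\delta=\delta(v)$. For $\theta>0$, an integration by parts gives
\[
\G'\sigma=g_0\sigma+(k\bar v^{k-1}\beta\bar\sigma)(M)+\int_x^M\big[\beta'(v)(\bar v^k)_y\sigma-k\bar v^{k-1}\beta(v)_y\bar\sigma\big]dy .
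\]
By \eqref{vinf}, $K_1=\G'-g_0$ is bounded from $\Y$ to $\Z$. So is $K_2=\R'+\delta g_0$, and both statements remain true for $\theta=0$. The function $\Theta=\G'\sigma-\phi+N_1$ solves
\[
\Theta_t+\delta\Theta=\delta(K_1\sigma-\phi+N_1)+K_2\sigma+N_2 .
\]
We have $\|e^{-\delta t}\|_\X\le Ce^{-ct}$ and $\|\phi\|_\Z\le C\|\tilde u\|_\Y$. Duhamel's formula and \eqref{e1} show that $\sigma=g_0^{-1}(\Theta-K_1\sigma+\phi-N_1)$ is continuous in $\X$ and that, for small $a$,
\begin{equation}\label{e2}
\|(\sigma,\phi)\|_{\mathbb E}\le CB+C\|(\sigma,\tilde u)\|_{L^2\Y}.
\end{equation}

\emph{Step 3: the energy.} Since $0<d<1$,
\[
\mathfrak a(\Phi,\Phi)=\int v^{-\theta}\big[(1-d)(rh_r+nh)^2+d\,r^2h_r^2\big]r^{n-1}dr\ge c\|\Phi_x\|_2^2 .
\]
Test \eqref{var} with $\tilde u+\eta r^{1-n}W$, for a small $\eta>0$. By Proposition \ref{J} and Hardy's inequality, the functional
\[
E=\tfrac12\|\tilde u\|_2^2+\tfrac12J(W,W)+\eta\int\tilde ur^{1-n}W\,dx
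\]
is comparable to $\|(\sigma,\tilde u)\|_2^2$, and $E'+cE\le C\|(N_0,N_3)\|_2^2$. Hence $\|(\sigma,\tilde u)\|_{L^2L^2}\le CB$ for small $a$. The inequality $\|g\|_\Y\le\eta\|g\|_{L^\infty}+C_\eta\|g\|_2$, valid for all $\eta>0$, now removes the last term of \eqref{e2}.

If $T=\infty$, then $\|\sigma\|_\Y^2$ and $\int r^\alpha\tilde u^2dx$ belong to $W^{1,1}(0,\infty)$, so they tend to zero. Duhamel's formula then gives $\Theta\to0$ and $\sigma\to0$ in $\X$.
\end{proof}

\section{Existence, uniqueness and stabilization rate}\label{s5}

\begin{proof}[Proof of Theorem \ref{A}]
Put $v=v_\infty+\sigma$ and $u=(r_\infty/r)^s\tilde u$. By Lemma \ref{int}, problem \eqref{L} is equivalent to \eqref{lin} with
\begin{align*}
N_0&=\big[\big((r/r_\infty)^{n-1-s}-1\big)\Phi\big]_x,\qquad
N_1=\G_\beta[v]-\G_\beta[v_\infty]-\G'\sigma,\\
N_2&=\R[v]-\R'\sigma+\bar v(M)^k\Delta P+\int_x^M\bar v^kr^{1-n}\Big(\Delta f-s\frac{u^2}r\Big)dy .
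\end{align*}
We estimate these terms for small $U=(\sigma,\phi)\in\mathbb E$.

The factor in front of $\Phi$ and its derivative $x\partial_x$ are smooth $L^\infty$-valued functions of $\sigma\in L^\infty$ which vanish at $\sigma=0$. Hence $\|N_0\|_\Y\le C\|\sigma\|_\X\|\tilde u\|_\W$. By Lemma \ref{smooth}, $N_1$ and $\R[v]-\R'\sigma$ are $O(\|\sigma\|_\X^2)$ in $\X$. Also, $\partial_tN_1=(\G_\beta'[v]-\G')\sigma_t$ is $O(\|\sigma\|_\X\|\sigma_t\|_\Y)$ in $\Y$. The forcing terms are bounded in $\Z$ by $Cf_1$, and they are Lipschitz in $\sigma$ with constant $Cf_1$.

The term containing $u^2$ has $\Z$ norm at most $C\|u^2/r\|_\Y\le C\|\tilde u\|_\W^2$, which is integrable in time. It has the form $\mathcal I(O(u^2))$, so its $\Y$ norm is at most $C\|\tilde u\|_\W\|\tilde u\|_\Y$, which is square integrable.

The same bounds apply to differences. Thus $\|N(0)\|_{\mathbb F}\le C\eps$ and
\begin{equation}\label{con}
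\|N(U)-N(U')\|_{\mathbb F}\le C(\|U\|_{\mathbb E}+\|U'\|_{\mathbb E}+\eps)\|U-U'\|_{\mathbb E}.
\end{equation}
Proposition \ref{P} and the contraction principle give a global solution with $\|U\|_{\mathbb E}\le C\eps$. This proves \eqref{A1} and the convergence.

Suppose that another weak solution with $v\in C\X$ agrees with this one up to a time $t_0\ge0$. On a short interval after $t_0$, both have $\mathbb E$ norm at most $C\eps_0$. By Proposition \ref{P} and \eqref{con} they agree there. Uniqueness follows.

For \eqref{A2} we use Angenent's scaling argument \cite{An}. For small $\eta>0$, the function $U_\eta(t)=U((1+\eta)t)$ has the same initial value and satisfies $\|U_\eta\|_{\mathbb E}\le C\eps$. It solves \eqref{lin} with both right sides multiplied by $1+\eta$ and with the forcing evaluated at $(1+\eta)t$. These changes are $O(\eta)$ in $\mathbb F$, by the hypothesis on the forcing. Hence $\|U_\eta-U\|_{\mathbb E}\le C'\eta$. Letting $\eta\to0$, we bound $te^{at}(\|\sigma_t\|_{L^\infty}+\|\tilde u_t\|_\Y)$. It remains to note that $(r^{n-1}u)_x=\sigma_t$, that $u/r=\bar\sigma_t/(n\bar v)$ and that $u_t=(r_\infty/r)^s\tilde u_t-su^2/r$.
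\end{proof}

\section{Behavior at the center}\label{s6}

Let $\theta>0$ and $\Delta P=\Delta f=0$. Then $k,b>0$, and we take $\hat\beta(v)=v^{-b}/b$. Given $v_*>0$, let $v_c$ be the maximal solution of
\begin{equation}\label{ode}
b\,v_c'=\delta(v_c)v_c,\qquad v_c(0)=v_* .
\end{equation}
In the original units this is \eqref{law} for $\rho_c=1/v_c$.

\begin{prop}\label{center}
Consider a sequence of weak solutions on $[0,T]$. Assume that $v,1/v$ are uniformly bounded, that $u$ is uniformly bounded in $L^\infty\Y\cap L^2\W$, and that $v_0(x)\to v_*$ uniformly as $x\to0$. Put $\omega_0=\omega(\cdot,0)$ and $N(x)=\int_x^M\omega_0^2\,dy/y$. Then $\omega\to0$ uniformly as $x\to0$. Moreover, for each $t\le T$ in the domain of $v_c$,
\[
\bar v(x,t)\to v_c(t)\quad\text{as }N(x)\to\infty,
\]
uniformly along the sequence.
\end{prop}
\begin{proof}
We write $o(1)$ for quantities tending to zero with $x$, uniformly in $t$ and along the sequence. Note that $N(x)\to\infty$ forces $x\to0$. Integrating \eqref{I} in time gives
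\begin{equation}\label{II}
\G_\beta(t)-\G_\beta(0)+\int_0^t\G_p\,dt'=E(x,t).
\end{equation}
As in Section \ref{s5}, $E(\cdot,t)$ is uniformly bounded in $\Z$. By \eqref{Zh}, its oscillation on $(0,x)$ is $O(x^{\eps_1})$.

\emph{Step 1: $\omega=o(1)$.} Let $\langle F\rangle=V^{-k}\int_0^xF(v)(V^k)_ydy$ and $\Omega_F=F(v)-\langle F\rangle$. By Fubini's theorem,
\[
\G_F-kx^{-k}\int_0^xy^{k-1}\G_F\,dy=\bar v^k\Omega_F .
\]
Put $m(x,t)=\|\Omega_\beta(t)\|_{L^\infty(0,x)}$. Since $\langle\beta\rangle_x=kv\Omega_\beta/V$, we have
\[
|v(y)-v(y')|\le Cm\,(1+\log(y/y'))\qquad\text{for a.e. }y'<y<x .
\]
Averaging in $y'$ gives $|\Omega_p|+|\omega|\le Cm$ on $(0,x)$. Now \eqref{II} yields $m\le o(1)+C\int_0^tm\,dt'$, and Gronwall's inequality gives $m=o(1)$.

\emph{Step 2: evolution of $\omega$.} We have $\hat F(\bar v)+\hat F'(\bar v)\omega=(x\hat F(\bar v))_x$ and $\overline{\mathcal Ig}=\mathcal Ig+\bar g$. So \eqref{dec} implies
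\[
\G_F-\overline{\G_F}=\hat F'(\bar v)\omega+O\big(\omega^2+\overline{\omega^2}\big).
\]
Let $\omega_*=\sup_t|\omega|$, $g_*=\omega_*^2+\overline{\omega_*^2}+x^{\eps_1}$ and $I=\int_0^t\delta(\bar v)dt'$. Subtract from \eqref{II} its average. Since $\hat p'=\delta\hat\beta'$, we obtain a linear Volterra equation for $\hat\beta'(\bar v)\omega$, whose solution is
\begin{equation}\label{om}
\hat\beta'(\bar v)\omega=\hat\beta'(\bar v_0)\,\omega_0\,e^{-I}+O(g_*).
\end{equation}
Call $[x_2,x_1]$ a window if $N(x_2)-N(x_1)\le1$, and let $\|\cdot\|$ be the norm of $L^2(dx/x)$ on it. For bounded $g$ we have $\|\bar g\|\le\|g\|+\|g\|_{L^\infty(0,x_2)}$. Step 1 therefore gives $\|g_*\|\le o(1)(1+\|\omega_*\|)$ as $x_1\to0$. On the other hand, \eqref{om} gives $\|\omega_*\|\le C+C\|g_*\|$. Hence $\|\omega_*\|\le C$ and $\|g_*\|=o(1)$.

Now $Q_F=k\bar v^{-1}\hat F'(\bar v)\omega^2+O(|\omega|^3)$ and $\hat\beta'(v)=-v^{-b-1}$. Up to errors which are $o(1)$ in $L^1(dx/x)$ on a window, it follows that
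\[
Q_\beta=-c_*\omega_0^2\,\bar v^be^{-2I},\qquad Q_p=\delta(\bar v)Q_\beta,\qquad c_*=kv_*^{-2b-2}>0 .
\]

\emph{Step 3: an equation across scales.} Fix $t$ and put
\begin{align*}
g(x)&=\hat\beta(\bar v)-\hat\beta(v_c)+\int_0^t\big(\hat p(\bar v)-\hat p(v_c)\big)dt',\\
\mathcal F(x)&=\bar v^be^{-2I}-v_*^b+\int_0^t\delta(\bar v)\bar v^be^{-2I}dt' .
\end{align*}
Insert \eqref{dec} into \eqref{II} and subtract the values at the ends of a window. Steps 1 and 2 give
\begin{equation}\label{win}
g(x_2)-g(x_1)=c_*\int_{x_2}^{x_1}\mathcal F\,\omega_0^2\,\frac{dx}x+o(1).
\end{equation}
By continuity this holds for all windows.

If $\bar v$ is replaced by $v_c$, then $v_c^be^{-I}=v_*^b$ by \eqref{ode}, and so $\mathcal F$ vanishes. Let $\ell(x)=\int_0^t|\bar v-v_c|dt'$. Since $v^b$ is increasing and $\hat\beta$ is decreasing, we conclude that
\[
\mathcal F=-c(x)g+O(\ell),\qquad C^{-1}\le c(x)\le C .
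\]

\emph{Step 4: conclusion.} All upper limits below are taken as $N(x)\to\infty$, over the whole sequence. Let $h=C_1\limsup\ell+\eta$, with $C_1$ large and $\eta>0$. Where $g\ge h$ and $N$ is large, we have $\mathcal F\le-c\eta$.

Follow $g$ toward the center. By \eqref{win}, while $g\ge h$ it drops by a fixed amount on each window where $N$ increases by one, and it rises by at most $o(1)$ on a shorter window. Since $g$ is bounded and continuous, $\limsup g\le h$. The same argument applies to $-g$.

Thus $\limsup|g|\le C\limsup\ell$. By Fatou's lemma, the bounded function $m_*(t)=\limsup|\bar v-v_c|$ satisfies $m_*(t)\le C\int_0^tm_*\,dt'$. Therefore $m_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Apply the proposition to a constant sequence. Since $v$ is bounded, $v_c$ cannot blow up on $[0,T]$.

(ii) Let $\tau=\log(M/x)$ and $v_0=v_\infty+\eps(1+\tau)^{-1/2}\sin\tau$, where we may assume $\eps$ small. Then
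\[
\omega_0=\tfrac\eps2(1+\tau)^{-1/2}(\sin\tau-\cos\tau)+O\big((1+\tau)^{-3/2}\big).
\]
This function belongs to $L^p(d\tau)$ for every $p>2$, but not for $p=2$.

(iii) Multiply the perturbation in (ii) by cutoffs in $C_c^\infty(0,M)$ which increase to $1$. By Fatou's lemma, $N(0)\to\infty$ along this sequence. Suppose that each datum has a solution on $[0,1]$ with $\|v-v_\infty\|_{L^\infty}\le\eta_0$.

Test \eqref{weak} with $r_\infty^\alpha u$. The viscous form differs from the one in \eqref{gard} by at most $C\eta_0\|u\|_\W^2$. For small $\eta_0$, the velocities are therefore uniformly bounded in $L^\infty\Y\cap L^2\W$. Proposition \ref{center}, with $v_*=v_\infty(0)$, gives $|v_c(t)-v_*|\le\eta_0$ at a fixed small time $t>0$. This is false for small $\eta_0$, and $v_c$ does not depend on $\eps$.
\end{proof}

\section{\textit{A priori} estimates for large data}\label{s7}

From now on the hypotheses of Theorem \ref{C} hold. Put $q=(n-1)c_2$ and $\kappa=nk=s+n-1$. Then
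\[
s=-\theta q-(n-1)(1-\theta),\qquad -1<q<0<s<1,\qquad n-1<\kappa<n\theta .
\]

We first construct a local solution. In the initial position $y$, the flow is $X=y+\int_0^t\vec u\,dt$, and $\rho=\rho_0/\det\nabla X$. Radial fields satisfy $\nabla\operatorname{div}\vec u=\Delta\vec u$. So the problem reads $\vec u_t-\rho_0^{\theta-1}\Delta_y\vec u=F_1[\vec u]$, with a Neumann condition $\partial_{\vec n}\vec u=F_2[\vec u]$. In $F_1$ and $F_2$, the top order derivatives of $\vec u$ are either integrated in time or multiplied by $O(\nabla X-\mathrm{Id})$. On bounded sets of radial fields in $C^{2+\vartheta,1+\vartheta/2}$ with initial value $\vec u_0$, their Lipschitz constants in the Schauder norms thus tend to zero with $T$. The Schauder theory \cite[Chapter IV]{LSU} and the contraction principle give a unique solution on a maximal interval $[0,T^*)$.

Constants $c,C$ may depend on the data, but not on $T<T^*$. The letter $\mathsf P$ denotes quantities of the form $C(1+T)^C$.

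Let $D=\partial_t+u\partial_r$, $z=\rho^{\theta-2}\rho_r$ and $w=u+z$. Let $\mathcal Lu=(u_r+(n-1)u/r)_r$, so that $\mathcal Lr^m=(m-1)(m+n-1)r^{m-2}$. The momentum equation is
\begin{equation}\label{u}
Du=\rho^{\theta-1}\mathcal Lu+z\big[\theta(u_r+qu/r)-\delta\big]-f,\qquad \delta=A\gamma\rho^{\gamma-\theta}.
\end{equation}
The continuity equation gives $Dz=-\rho^{\theta-1}\mathcal Lu-\theta zu_r+(n-1)(1-\theta)zu/r$. Hence
\begin{equation}\label{w}
D(r^sw)=sr^{s-1}u^2-\delta r^s(w-u)-r^sf .
\end{equation}
The radial stress $\Sigma=\rho^\theta(u_r+qu/r)-P$ equals $-P_\infty$ at $r=R$, and
\begin{equation}\label{Sig}
D(r^\kappa\beta)+r^\kappa P=-r^\kappa\Sigma .
\end{equation}
Multiplying the momentum equation by $\psi(r)$ and integrating over $(x,M)$, we get
\begin{multline}\label{test}
-r^{n-1}\psi\Sigma=R^{n-1}\psi(R)P_\infty+\frac d{dt}\int_x^Mu\psi\,dy+\int_x^M(f\psi-u^2\psi')dy\\
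-\int_r^RP\,(r^{n-1}\psi)'dr+\int_r^RO\big(\rho^\theta|\nabla\vec u|(|\psi'|+|\psi|/r)\big)r^{n-1}dr .
\end{multline}

\begin{lem}\label{en}
Let $\D=\int\rho^\theta(u_r^2+u^2/r^2)r^{n-1}dr$. Then
\[
\int(u^2+\rho^{\gamma-1})dx+R+R^{-1}+\int_0^{T^*}\D\,dt\le C .
\]
\end{lem}
\begin{proof}
Testing with $u$ gives $(\frac12\|u\|_2^2+S)'+c\D\le0$. For $n=3$, Jensen's inequality gives $\bar v^{-1/3}\le x^{-1}\int\rho^{1/3}dx$. Hence
\[
G\int\frac xr\,dx\le\tfrac32G\,3^{-1/3}M^{2/3}\int\rho^{1/3}dx .
\]
By (A1), this is at most a constant plus a fraction less than one of the internal energy. For $n=2$ we use $-x\log r\le C_\eta+\eta\int\rho^{\gamma-1}dx$. In both cases $S$ controls the internal energy and $R^n$. H\"older's inequality then bounds $R$ from below.
\end{proof}

Put $\rho_*(r)=r^{-n/\gamma}$ and $\eps_2=2\theta-1-\gamma(n-2)/n>0$. We shall often use
\begin{equation}\label{star}
\int_0^r\rho^mr^{n-1}dr\le Cr^n\rho_*^m\quad(0\le m\le\gamma),\qquad
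r^{2-n}\rho_*^{1-2\theta}=r^2\rho_*^{\gamma+1-2\theta}=\rho_*^{-\eps_2}.
\end{equation}
If $n=2$, let $j=\kappa$. If $n=3$, then $\theta>\frac23$ and $\gamma\ge\frac43$, so we can choose $j$ with
\[
\max\Big\{2,\frac{3\gamma}{2\gamma-\theta}\Big\}<j<\min\Big\{3,\frac{2\gamma}{2-\theta}\Big\}.
\]

\begin{lem}\label{basic}
Let $\Pi(t)=1+\int\rho^\gamma r^{j-1}dr$. Then
\[
r^\kappa\rho^\theta\le C,\qquad \int_{t_1}^{t_2}\Pi\,dt\le C(1+t_2-t_1),\qquad (\rho^{-1}+|u|)|_{r=R}\le C .
\]
\end{lem}
\begin{proof}
Let $\K_F=r^\kappa F+\kappa\int_r^Rr^{\kappa-1}F\,dr$ and $Y=\K_\beta-\int_x^Mr^su\,dy$. The computation of Lemma \ref{int}, with $\Psi=r^\kappa\mathbf 1_{(x,M)}$, gives
\begin{equation}\label{K}
DY+\K_p=R^\kappa P_\infty+\int_x^M(r^sf-sr^{s-1}u^2)dy .
\end{equation}
Let $\gamma'=\gamma/(\gamma-1)$. We have $x^{\gamma'}\le Cr^n$ and $(n-2)\gamma'\le2n-2$. So Young's inequality gives, for $m\ge0$,
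\begin{equation}\label{gr}
\int_x^Mr^mf\,dy\le\eta\int_r^R\rho^\gamma r^{m+n-2}dr+C_\eta .
\end{equation}
Thus $DY+\frac12\K_p\le C$. Since $|Y-\K_\beta|\le C$ and $\K_\beta\le C(1+\K_p)$, the first bound follows. Letting $x\to0$ gives the second bound for $n=2$.

For $n=3$, use \eqref{test} with $\psi=r^{j-2}$ and $x\to0$. The term $u^2\psi'$ has a favorable sign, and gravity is absorbed by \eqref{gr}. The viscous term is at most
\[
C\D^{1/2}\Big(\int\rho^\theta r^{2j-4}dr\Big)^{1/2}\le C\D^{1/2}\Pi^{1/2},
\]
by H\"older's inequality and $j(2\gamma-\theta)>3\gamma$. The second bound follows.

For the last bound, note that on $x\ge M/2$ we have $r\ge c$ and $\rho\le C$, so $\int_{M/2}^Mu^2dx\le C\D$. Let $y=r^\kappa\beta$. Choose $y_0>0$ so that $y(M,0)\ge4y_0$ and so that $y\le4y_0$ implies $r^\kappa P\le\frac12R^\kappa P_\infty$ on $x\ge M/2$. By \eqref{Sig}, $y(M,t)\ge4y_0$ for all $t$. Next choose $t_*<T^*$ with
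\[
s\int_{t_*}^{T^*}\int_{M/2}^Mr^{s-1}u^2dx\,dt\le y_0/2 .
\]
Finally choose a layer $[M-\ell,M]$ so thin that $y\ge3y_0$ there for $t\le t_*$, and so that $y\ge y_0$ on the layer implies
\[
|Y-y|\le y_0/2,\qquad \K_p-r^\kappa P\le\tfrac12R^\kappa P_\infty .
\]
Suppose that $y$ reaches $y_0$ in the layer for the first time. Along that particle $y$ has fallen from $3y_0$ to $y_0$ after time $t_*$. But \eqref{K} allows a fall of at most $3y_0/2$. Hence $c\le\rho\le C$ on the layer for all time.

On the layer, $u$ solves a uniformly parabolic equation in divergence form with bounded coefficients. Its flux $r^{n-1}(\Sigma+P_\infty)$ vanishes at $x=M$. Reflect $u$ evenly across $x=M$ and apply the local $L^2$--$L^\infty$ estimate \cite[Chapter III, \S8]{LSU}. This gives $|u(M,t)|\le C$.
\end{proof}

\begin{lem}\label{key}
On $[0,T]$ we have $\rho\le\mathsf P$, $u\le\mathsf Pr^{|q|}$ and $u,w\ge-\mathsf Pr^{-s}$.
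\end{lem}
\begin{proof}
Let $K$ be the maximum on $[0,T]$ of $1$, $r^{1+s}\rho^{\gamma-\theta}$ and $-r^sw$. Below, $\eps>0$ denotes various small exponents depending only on the parameters. Since $u,w\to0$ at the center and $u=O(r)$ there, no barrier used below can first be touched at $r=0$.

\emph{Step 1: the density in terms of $K$.} Let $\Lambda=\sup\rho$ and $L=\Lambda^{-\gamma/n}$. If $\Lambda$ is not large, we replace it by a large constant in the following barrier argument. We claim that, for a large $C_1$,
\begin{equation}\label{up}
u<C_1KL^{-s}(r/L)^{|q|}.
\end{equation}
This holds at $t=0$ and at $r=R$. At a first point of equality we have $u_r+qu/r=0$, and \eqref{u} gives
\[
|q|u^2/r+c\rho^{\theta-1}u/r^2\le\delta\,(u+Kr^{-s}).
\]
If $r\ge L$, then $Kr^{-s}\le u/C_1$ and $\delta\le A\gamma u/(C_1r)$, which is impossible. If $r\le L$, then $Kr^{-s}\le u(L/r)^2$. By \eqref{star} the right side is then at most $C\Lambda^{-\eps_2}\rho^{\theta-1}u/r^2$, which is again impossible. This proves \eqref{up}.

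Suppose that $\Lambda_t=\max\rho(\cdot,t)$ is large. Let $I$ be the interval which runs outward from a maximum point to the first point where $\rho=\Lambda_t/2$. Then $|I|\le C\Lambda_t^{-\gamma/n}$. Integrating $-z=u-w$ over $I$, we get
\begin{equation}\label{drop}
c\Lambda_t^{\theta-1}\le CK|I|^{1-s}+\int_Iu\,dr .
\end{equation}
Take a time with $\Lambda_t=\Lambda$. The part $r\le L$ of the integral is at most $CKL^{1-s}$, by \eqref{up}. The rest is at most $C\Lambda^{-1/2}L^{1-n/2}=C\Lambda^{\theta-1-\eps_2/2}$, by the kinetic energy. Hence
\begin{equation}\label{Lam}
\sup\rho\le CK^{1/e},\qquad e=\theta-1+\frac{\gamma(1-s)}n=(\gamma-1)(1-\theta)+\gamma b>0 .
\end{equation}

\emph{Step 2: gravity.} Let $g(t)=\sup r^sf=C\sup r^{1+s}/\bar v$. We claim that
\begin{equation}\label{g}
\int_0^Tg\,dt\le C(1+T)K^{1-\eps}.
\end{equation}
For $n=2$ we have $g\le C\int\rho r^sdr\le C\Pi$, which suffices.

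Let $n=3$ and put $\ell=(\Pi\Lambda_t^{-\gamma})^{1/j}$. Then $|I|\le C\ell$, and
\[
1/\bar v\le C\min\{\Lambda_t,\rho_*,(\Pi r^{-j})^{1/\gamma}\},\qquad
\int_I|u|\,dr\le C(\Lambda_t^{-\theta}\D|I|)^{1/2}.
\]
By \eqref{drop}, either $\Lambda_t^{3\theta-2+\gamma/3}\le C(1+\D)$, or $\Lambda_t^{\theta-1}\le CK\ell^{1-s}$.

In the first case $g\le C\Lambda_t^{1-\gamma/3}\le C(1+\D)$, because $3\theta>(3+\gamma)/2$ and $\gamma\ge4/3$. Consider the second case. If $\gamma(1+s)\ge j$, then $g\le C\Pi$. Otherwise
\[
g\le C\Lambda_t^{1-\gamma(1+s)/j}\Pi^{(1+s)/j},\qquad
\Lambda_t^{\theta-1+\gamma(1-s)/j}\le CK\Pi^{(1-s)/j}.
\]
The second exponent of $\Lambda_t$ exceeds the first, since $2\gamma/j>2-\theta$. So $g\le CK^{1-\eps}\Pi^{2/j}$. Lemma \ref{basic} now gives \eqref{g}.

From here on, suppose that $K\ge C_*(1+T)^{C_*}$ with $C_*$ large. We shall reach a contradiction. Redefine $\Lambda$ as the right side of \eqref{Lam}, and let
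\[
L=\Lambda^{-\gamma/n},\qquad m=\frac{1+s}{\gamma-\theta},\qquad \varrho(r)=K^{1/(\gamma-\theta)}r^{-m}\ge\rho .
\]
Since $L^{1+s}\Lambda^{\gamma-\theta}=\Lambda^{e-\eps_2}$, we have
\begin{equation}\label{gap}
\varrho\ge N\min\{\Lambda,\rho_*\},\qquad N=cK^\eps .
\end{equation}

\emph{Step 3: a lower barrier.} Fix a small $\eta>0$, to be chosen in Step 4 independently of $K$. We claim that
\begin{equation}\label{low}
r^su,\ r^sw\ge-3\eta K .
\end{equation}
Choose $B$ so that $A\gamma\tau^{\gamma-\theta}\le\theta(s-q)\eta+\theta B\tau$ for $0\le\tau\le1$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Define
\begin{gather*}
H(t)=\eta K+\int_0^t(1+g)dt',\qquad \Theta(r)=B\zeta(r/L)\,r^q\varrho^{\gamma-\theta-1},\\
\Xi=\int_r^R\Theta\rho\,dr,\qquad \varphi=Hr^{-s}+r^{-q}\Xi .
\end{gather*}
By \eqref{g}, $H\le2\eta K$. Summing \eqref{star} over dyadic radii $r'\ge\max\{r,L\}$ and using \eqref{gap}, we get
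\begin{equation}\label{X1}
r^{s-q}\Xi\le CBK/N .
\end{equation}
Next, $D\Xi=\int_x^M(\Theta r^{1-n})'u\,dy$. By the kinetic energy and \eqref{star}, $\int_{r'}^{2r'}\rho|u|\,dr\le C\rho_*(r')^\theta$. Therefore
\begin{equation}\label{X2}
r^{s-q}|D\Xi|\le CBKN^{-\theta}\sum_{r'}\Big(\frac r{r'}\Big)^{s-q}\frac{\varrho(r')^{\theta-1}}{r'^2}
\le CBKN^{-\theta}\frac{\rho^{\theta-1}}{r^2},
\end{equation}
where we used $m(1-\theta)\le2$.

We show that $w>-Hr^{-s}$ and $u>-\varphi$, which implies \eqref{low}. Both inequalities hold initially. Suppose that equality first occurs for $w$. Then either $u\ge w$, or else $|u|\ge Hr^{-s}$ and $w-u\le r^{-q}\Xi$. In both cases, \eqref{X1} gives $sr^{s-1}u^2\ge\delta r^s(w-u)$ for large $N$. By \eqref{w}, $D(r^sw+H)\ge1$, a contradiction.

Suppose that equality first occurs for $u$. The point is interior by Lemma \ref{basic}, and $z=w-u\ge0$ there. By \eqref{u},
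\begin{equation}\label{touch}
0\ge-\rho^{\theta-1}\mathcal L\varphi+z\big[-\theta(\varphi_r+q\varphi/r)-\delta\big]+D\varphi-f .
\end{equation}
The function $r^{n-1-2q}\Theta$ is nondecreasing, and $\rho_r\ge0$ at this point. Hence $\mathcal L(r^{-q}\Xi)\le0$, and $-\mathcal L\varphi\ge c\eta Kr^{-s-2}$. Next,
\[
-\theta(\varphi_r+q\varphi/r)\ge\theta\varrho^{\gamma-\theta}\big[(s-q)\eta+B\zeta(r/L)\rho/\varrho\big]\ge\delta .
\]
For $r\ge2L$ this is the choice of $B$; for $r\le2L$ it holds because $\rho/\varrho\le C/N$. Finally,
\[
D\varphi=H'r^{-s}+\frac\varphi r\big(sHr^{-s}+qr^{-q}\Xi\big)+r^{-q}D\Xi .
\]
The first term exceeds $f$. The second is nonnegative by \eqref{X1}. The third is absorbed by $-\rho^{\theta-1}\mathcal L\varphi$, by \eqref{X2}. This contradicts \eqref{touch} and proves \eqref{low}.

\emph{Step 4: the contradiction.} By \eqref{low}, $K$ is the value of $r^{1+s}\rho^{\gamma-\theta}$ at some particle and some time $t_1$. Let $r_1$ and $\rho_1=\varrho(r_1)$ be its radius and density. By \eqref{gap}, $\rho_1\ge N\rho_*(r_1)$. Also $m\theta<\kappa$, since otherwise Lemma \ref{basic} would give $K\le C$.

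Put $\tau=\rho_1^{\theta-\gamma}=r_1^{1+s}/K$, which is less than $t_1$ for large $K$. Follow $y=r^\kappa\beta$ along this particle, and let $y_1=y(t_1)$. Since $\rho\le\varrho$, we have $y\le y_1(r/r_1)^{\kappa-m\theta}$. By \eqref{low}, on $[t_1-\tau,t_1]$ we have $r^{1+s}\le(1+6\eta)r_1^{1+s}$, and hence $y\le(1+C\eta)y_1$.

Let $[t_0,t_1]$ be the largest subinterval ending at $t_1$ on which $y\ge y_1/2$. On it, $cr_1\le r\le2r_1$ and $\rho\ge c\rho_1$. Either $y(t_0)=y_1/2$, or $t_1-t_0=\tau$. In both cases, if $\eta$ is small, \eqref{Sig} gives
\[
-\int_{t_0}^{t_1}r^\kappa\Sigma\,dt=y_1-y(t_0)+\int_{t_0}^{t_1}r^\kappa P\,dt\ge cr_1^\kappa\rho_1^\theta .
\]
We bound the left side by \eqref{test}, with $\psi=r^s(1-\zeta(r/(2r_1)))$. Write $\rho_*=\rho_*(r_1)$. By \eqref{star}, $|\int_x^Mu\psi\,dy|\le Cr_1^\kappa\rho_*^\theta$. The viscous term is at most $Cr_1^\kappa\D^{1/2}\rho_*^{(\gamma+\theta)/2}$. The remaining terms are at most $Cr_1^\kappa(1+r_1^2\rho_*^2+\rho_*^\gamma)\le Cr_1^\kappa\rho_*^\gamma$. Since $\tau\le\rho_*^{\theta-\gamma}$, integration in time gives $\rho_1\le C\rho_*$. This is false for large $N$.

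Thus $K\le\mathsf P$. Steps 1--3 remain valid when $K$ is replaced by any larger number. Applying them with $K=C_*(1+T)^{C_*}$ proves the lemma.
\end{proof}

\begin{lem}\label{two}
On $[0,T]$ we have $|u|\le\mathsf P$ and $|z|\le\mathsf Pr^{-s}$. Moreover, $T^*=\infty$.
\end{lem}
\begin{proof}
Consider a barrier $\varphi=Br^m$ on $r\le\ell$, with $0<m<1$, which exceeds $|u|$ at $t=0$ and at $r=\ell$. At a first point where $\pm u=\varphi$, equation \eqref{u} gives
\begin{equation}\label{bar}
(1-m)(m+n-1)\le\rho^{1-\theta}\Big[rz\Big(\theta(m+q)\mp\frac{\delta r}\varphi\Big)+\frac{r^2f}\varphi+r\varphi\Big].
\end{equation}
By Lemma \ref{key}, $\rho,\delta,f/r\le\mathsf P$ and $z\ge-\mathsf Pr^{-s}$.

First take $m=|q|/2$ and $\varphi(\ell)=\mathsf P\ell^{-s}$. Let $1/\ell$ be a sufficiently large quantity of type $\mathsf P$. Then the coefficient of $rz$ is negative, the right side is at most $\mathsf P\ell^{1-s}$, and \eqref{bar} fails. So $|u|\le\mathsf Pr^{|q|/2}$ everywhere.

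Next let $K=1+\sup r^s|z|$, and take $m=\frac12$ and $\varphi(\ell)=\mathsf P\ell^{|q|/2}$. The right side of \eqref{bar} is at most $\mathsf PK\ell^{1-s}$. So the barrier holds with $\ell^{1-s}=1/(\mathsf PK)$. Consequently
\[
r^{s-1}u^2\le\mathsf P(1+\ell^{s-1+|q|})\le\mathsf PK^{1-\eps}.
\]
Integrating \eqref{w} along particles gives $r^sw\le\mathsf PK^{1-\eps}$. Hence $K\le\mathsf P$.

Suppose that $T^*<\infty$. We have $z=\partial_r\int_1^\rho y^{\theta-2}dy$ with $\theta\le1$, and $\rho\ge c$ on the boundary. So $\rho$ is bounded above and below. It is H\"older continuous in space, and by the continuity equation also in time. Moreover $\nabla\rho\in L^\infty_tL^p$ for some $p>n$.

Dilate the ball to a fixed one. Each component of $\vec u$ then solves a uniformly parabolic equation with H\"older leading coefficient and with right side $O((1+|\nabla\rho|)(1+|\nabla\vec u|))$. It satisfies a Robin condition whose data are Lipschitz in $t$, by \eqref{Sig}. The $W^{2,1}_p$ estimate \cite[Chapter IV]{LSU} and interpolation give $\nabla\vec u\in L^p_tL^\infty$.

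The field $\vec w=w\xi/r$ solves $D\vec w=-(su/r+\delta)(\vec w-\vec u)-\vec f$, so $\nabla\rho$ is bounded. Then $\vec u\in W^{2,1}_p$ for every $p<\infty$, and $\nabla\vec u$ and $u/r$ lie in $C^{\vartheta,\vartheta/2}$. The equation for $\vec w$ now gives $\nabla\rho\in C^{\vartheta,\vartheta/2}$. Schauder's estimate bounds $\vec u$ in $C^{2+\vartheta,1+\vartheta/2}$ up to $T^*$. The solution therefore extends, a contradiction.
\end{proof}

\section{Asymptotic behavior for large data}\label{s8}

The bounds of Section \ref{s7} grow polynomially in time. We now show that the energy decays exponentially. Put
\[
\pi(v,v')=(p(v')-p(v))\max\{v-v',-v\},\qquad \Q=\int\pi(v,v_\infty)dx .
\]
The integrand of $\Q$ is comparable to $(v-v_\infty)^2$ for $v$ of order one, to $v$ for large $v$, and to $v^{1-\gamma}$ for small $v$. Lemma \ref{basic} gives $\rho^{1-\theta}\le C/r$, and therefore $\|u\|_2^2\le C\D$. Define $v_1$ by $p(v_1)=P_\infty$.

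\begin{lem}\label{tst}
Let $h(x,v)$ satisfy $|h|\le v$, $|h_v|\le1$, and $h_v=1$ for $v>v_1$. Put $\Psi=\int_0^xh\,dy$, $\psi=r^{1-n}\Psi$ and $\mathcal N=\int v^{1-\theta}((h/v)^2+(\Psi/V)^2)dx$. Then $\|\psi\|_2^2\le C\mathcal N\le C$, and
\[
\Big|\frac d{dt}\int u\psi\,dx+\int(P^V-p(v))h\,dx\Big|\le C\D+C(\D\mathcal N)^{1/2}.
\]
If $h=\max\{v-v_\infty,-v\}$, then $\mathcal N\le C\Q$.
\end{lem}
\begin{proof}
The first claim follows from $|\Psi|\le V$ and $\rho^{1-\theta}\le C/r$. Test the momentum equation with $\psi$. The viscous term is at most $C(\D\mathcal N)^{1/2}$. The function $h_v-1$ is supported where $\rho\ge1/v_1$, so
\[
|D\psi|\le C|u|+r^{1-n}\int_0^x|h_v-1||v_t|\,dy\le C|u|+Cr^{1-n/2}\D^{1/2}.
\]
Moreover, $\int|u|r^{1-n/2}dx\le\D^{1/2}(\int\rho^{1-\theta}r^{4-n}dx)^{1/2}\le C\D^{1/2}$. This proves the second claim.

For the last one, note that $(v+v^{1-\theta})(h/v)^2\le C\pi(v,v_\infty)$. Where $v<v_\infty/2$, use $|\Psi|\le V$. Elsewhere use $v^{1-\theta}\le Cv$ and Hardy's inequality $\int(\Psi/V)^2dV\le4\int(h/v)^2dV$.
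\end{proof}

\begin{lem}\label{seq}
$\Q+\|u\|_2\to0$ along some sequence of times tending to infinity.
\end{lem}
\begin{proof}
By Helly's theorem, $V(\cdot,i)$ converges pointwise to some $V_*$ along a subsequence of integers $i$. We have $V\ge cx^{\gamma'}$ and $\sup_{[i,i+1]}\|r(t)-r(i)\|_2\to0$. So for each $x_0>0$, $P^V$ converges uniformly on $[x_0,M]\times[i,i+1]$ to $P^{V_*}$. Define $v_*(x)\le v_1$ by $p(v_*)=P^{V_*}$.

Apply Lemma \ref{tst} with $h=\max\{v-v_*,-v\}$ for $x\ge x_0$ and $h=(v-v_1)_+$ for $x<x_0$. Integrate against a cutoff in time supported in $[i,i+1]$. Since $P^V\ge p(v_1)$, the quantity
\[
\int_{x_0}^M\pi(v,v_*)dx+\int_0^{x_0}\pi(v,v_1)\mathbf 1_{v>v_1}dx
\]
tends to zero in $L^1(i+\frac13,i+\frac23)$. By Chebyshev's inequality and a diagonal argument, there are times $t_i$ along which it tends to zero for a sequence of values $x_0\downarrow0$, while $\D(t_i)\to0$ and $\Pi(t_i)\le C$.

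It follows that $v(t_i)\to v_*$ in $L^1(0,M)$. Hence $V_*=\int_0^xv_*dy$ almost everywhere, and $v_*$ is stationary. We check that $1/v_*$ is bounded. Since $v_*$ is increasing, $\bar v_*(x)\ge v_*(x/2)/2$. If $1/\bar v_*\le Cx^{-m}$, then $p(v_*)=P^{V_*}$ and (A1) give the same bound with $\max\{0,m-1/(n\gamma)\}$ in place of $m$. Starting from $m=1/(\gamma-1)$, we reach $m=0$. Thus $v_*=v_\infty$.

Finally, $\int_0^{x_0}v^{1-\gamma}dx\le Cr(x_0)^{n-j}\Pi$ with $j<n$. So no internal energy concentrates at the center, and $\Q(t_i)\to0$.
\end{proof}

\begin{lem}\label{loc}
Let $h=\max\{v-v_\infty,-v\}$. If $\Q$ is small, then
\[
c\Q\le S[V]-S[V_\infty]\le C\Q,\qquad \int(P^V-p(v))h\,dx\ge c\Q .
\]
\end{lem}
\begin{proof}
Put $g(x,V)=Gx((nV)^{2/n-2}-r_\infty^{2-2n})$. The two quantities to be estimated equal
\[
\int\!\!\int_{v_\infty}^v(p(v_\infty)-p(y))\,dy\,dx+\int\!\!\int_{V_\infty}^Vg(x,y)\,dy\,dx
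\quad\text{and}\quad \Q+\int g(x,V)\Psi\,dx .
\]
With $y=\Q/x$, the inequalities of Cauchy--Schwarz and Jensen give
\[
|\bar v-\bar v_\infty|+|\Psi|/x\le C(y^{1/2}+y),\qquad \bar v^{1-\gamma}\le C(1+y).
\]
Both gravitational integrands are therefore at most $Cx^{2/n-1}\Q$. For small $y$ this follows from Taylor's formula. For other $y$ they are at most $Cx^{2/n}(1+\bar v+\bar v^{1-\gamma})$, by $|\Psi|\le V$ and (A1). So the region $x\le x_0$ contributes $O(x_0^{2/n}\Q)$ to them.

Let $O=\{|v-v_\infty|>\eta\}$, $\Q_O=\int_O\pi(v,v_\infty)dx$ and $W=\int_0^x(v-v_\infty)\mathbf 1_{O^c}dy$. Then $|V-V_\infty-W|+|\Psi-W|\le C_\eta\Q$. Expand the local terms on $O^c$ and the gravitational terms on $x\ge x_0$. Each of the two quantities is at least
\[
c\Q_O+\tfrac12J(W,W)-C(\eta+x_0^{2/n})\Q-C_{\eta,x_0}\Q^{3/2},
\]
with $c,C$ independent of $\eta$ and $x_0$. By Proposition \ref{J}, the first two terms add up to at least $c\Q$. Choosing first $\eta,x_0$ and then $\Q$ small gives the lower bounds. The upper bound follows from the bound on the gravitational integrands.
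\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The energy $\mathcal E=\frac12\|u\|_2^2+S[V]-S[V_\infty]$ is nonincreasing, and $\Q$ is continuous in time. By Lemmas \ref{seq} and \ref{loc}, $\Q$ stays small after some time. From then on, for a small $\eta>0$, Lemmas \ref{tst} and \ref{loc} show that $\mathcal E+\eta\int u\psi\,dx$ is comparable to $\Q+\|u\|_2^2$ and has derivative at most $-c(\Q+\D)$. Therefore
\[
\Q+\|u\|_2^2\le Ce^{-ct}.
\]

The set where $|v-v_\infty|>\frac12\min v_\infty$ has volume at most $C\Q$. So every radius lies within $Ce^{-ct/n}$ of its complement. By Lemma \ref{two}, the $C^{1-s}$ seminorm of $\int_1^\rho y^{\theta-2}dy$ grows at most polynomially in $t$. Hence $C^{-1}\le\rho\le C$ for all $t$.

It follows that $\|u\|_{L^\infty}$ and the $C^{(1-s)/n}$ norm of $v-v_\infty$ in $x$ grow at most polynomially, while the $L^2$ norms of both functions decay exponentially. By interpolation, $\|v-v_\infty\|_\X+\|u\|_\Y\to0$. The classical solution belongs to the uniqueness class of Theorem \ref{A}. Applying that theorem from a sufficiently late time completes the proof.
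\end{proof}

\end{document}
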